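\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cluster type boundaries on Fano threefolds]{Cluster type boundaries on Fano threefolds of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
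We classify the cluster type boundaries on all smooth Fano threefolds of anticanonical degree greater than $50$. This extends the classification of Moraga and Oda from $\pp^3$ to six further threefolds, among them the quadric. The answer is uniform: a boundary of coregularity zero is of cluster type if and only if a finite root system attached to it is of type $A$. This condition is necessary on every smooth Fano threefold. It is not sufficient on a rational one of degree $32$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster type varieties are the compactifications of an algebraic torus on which the invariant volume form acquires poles but no zeros. They include toric varieties and, unlike these, they have moduli (see~\cite{Mor26}). On a smooth Fano threefold $X$ the notion is elementary. Call $B\in|-K_X|$ a \emph{boundary} if $(X,B)$ is log canonical. Then $(X,B)$ is of cluster type exactly when $X\setminus B$ contains an open copy of $\G^3$~\cite[Theorem~2.9]{AdSFM24}. Such a pair has \emph{coregularity zero}, that is, its dlt modifications have zero-dimensional strata. For smooth surfaces, coregularity zero is also sufficient~\cite[Proposition~1.3]{GHK15}. For threefolds it is not, and the problem is to find the missing condition.

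Alves da Silva, Figueroa, Moraga, and Y\'a\~nez determined which general smooth Fano threefolds carry at least one cluster type boundary~\cite{AdSFMY26}. The set of all such boundaries has been described for $\pp^3$. Alves da Silva, Figueroa, and Moraga treated reducible quartics and quartics with a triple point~\cite{AdSFM24}. Moraga and Oda completed the classification~\cite[Theorems~1.3 and 1.5--1.7]{MO26}. Their answer is a separate condition for each family of singular quartics, and their proof rests on normal forms and on the irrationality of cyclic covers.

The purpose of this paper is to give a single criterion that applies beyond $\pp^3$. It is phrased in terms of the following invariant.

\begin{definition}\label{def:R}
Let $B$ be a boundary of coregularity zero on $X$, and let $S$ be a component of $B$. Let $W$ be the minimal resolution of the normalization of $S$. By adjunction, $W$ carries an anticanonical cycle $\Gamma$. We let $R(S)$ be the set of classes $\alpha\in\Pic(W)$ with $\alpha^2=-2$ that are orthogonal to every component of $\Gamma$ and to the image of $\Pic(X)$. The \emph{root system} $R(B)$ is the orthogonal union of the $R(S)$.
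\end{definition}

By the Hodge index theorem, $R(B)$ is a finite simply laced root system. We say that it is \emph{of type $A$} if it has no summand $D_n$ ($n\geq4$) or $E_n$, or equivalently, if it contains no $D_4$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano threefold with $(-K_X)^3>50$, and let $B$ be a boundary on $X$. Then $(X,B)$ is of cluster type if and only if it has coregularity zero and $R(B)$ is of type $A$.
\end{theorem}

The boundary may be reducible or non-normal. By the classification of Iskovskikh, Mori, and Mukai (see~\cite{IP99}), the theorem covers seven threefolds. They are $\pp^3$, the quadric $Q$, the blow-up of a line in $\pp^3$, and the $\pp^1$-bundles
\[
\pp_{\pp^2}(\oo\oplus\oo(k))\quad (k=0,1,2),\qquad \pp_{\pp^1\times\pp^1}(\oo\oplus\oo(1,1)).
\]
The proof does not use the results of~\cite{MO26}. In Example~\ref{ex:cusps}, the thresholds $r\geq11$ and $r\geq12$ found there for the cusps $T_{2,3,r}$ arise from the root systems $E_8$ and $D_9$. The quadric behaves differently from $\pp^3$: a triple point no longer forces the cluster type property (Example~\ref{ex:triple}).

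One implication holds in every degree.

\begin{theorem}\label{thm:necessary}
Let $B$ be a cluster type boundary on any smooth Fano threefold. Then $R(B)$ is of type $A$. In particular, every Du Val singularity of $B$ is an $A_n$ singularity.
\end{theorem}

This obstruction needs no cyclic cover, so it is also available when $X\setminus B$ is simply connected. One would like the converse to hold whenever $X$ is rational. This is false.

\begin{proposition}\label{prop:counter}
There is a smooth intersection of two quadrics $X\subset\pp^5$ with a boundary $B$ of coregularity zero such that $R(B)$ is of type $A$ and $(X,B)$ is not of cluster type.
\end{proposition}

Thus the number $50$ in Theorem~\ref{thm:main} cannot be replaced by a number smaller than $32$. We do not know whether the criterion is sufficient when $32<(-K_X)^3\leq50$.

Several ingredients have precedents. Root systems on anticanonical surfaces go back to Looijenga~\cite{Loo81}, and Urabe used them to describe the Du Val points of quartics with a cusp~\cite{Ura84}. Ishii and Nakayama studied normal quartics through extremal contractions of their resolutions~\cite{IN04}. In dimension two, $A_n$ singularities enter the description of cluster type pairs in~\cite{EFM24,MY24,MZ26}. Lemmas~\ref{lem:split} and~\ref{lem:spread} are variants of the criteria of Moraga and Y\'a\~nez for surface fibrations over toric varieties~\cite{MY24}. The weighted blow-ups and local models used below appear for quartics in~\cite{MO26}.

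\subsection{Strategy of the proof}
A torus in $X\setminus B$ induces a torus in each component $S$ of $B$, whose complement is cut out by a nef divisor on $X$. By Riemann--Roch, the reflections in the roots permute the exceptional classes of the resulting toric model. This gives Theorem~\ref{thm:necessary}.

For the converse, we move $S$ in a pencil, chosen by maximizing a valuation. The base curves of this pencil can be contracted on its generic member. If the root system of the generic member is of type $A$, then this member contains a split torus over $\cc(t)$, which spreads out to a torus in $X\setminus B$ (Section~\ref{sec:pencils}).

The difficulty is that $S$ may be more singular than the generic member, and so have fewer roots. In Section~\ref{sec:D4}, we show that this does not happen when the generic member has a $D_4$. In that case the adjunction process ends with a weak del Pezzo surface or a conic bundle with $K^2\leq4$. The bound on $(-K_X)^3$ then forces the members of the pencil to agree to so high an order that they all have the same root system.

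\section{Preliminaries}

We work over $\cc$ unless another field is named. In this section, we fix the notation and prove four lemmas on rational surfaces. For singularities of pairs we refer to~\cite{KM98,Kol13}.

\subsection{Looijenga pairs}\label{subsec:looijenga}
A \emph{Looijenga pair} $(W,\Gamma)$ is a smooth projective rational surface $W$ with a singular nodal curve $\Gamma\in|-K_W|$. The curve $\Gamma$ is a cycle of rational curves, and $W\setminus\Gamma$ is the \emph{interior}. A \emph{toric blow-up} is the blow-up of a node of $\Gamma$. The log canonical places of the pair are the boundary components of its iterated toric blow-ups. Contracting a $(-1)$-curve gives a Looijenga pair whose interior is an open subset of $W\setminus\Gamma$. By~\cite[Proposition~1.3]{GHK15}, after toric blow-ups every Looijenga pair contracts to a toric pair.

The \emph{interior part} of a divisor is obtained by deleting its components in $\Gamma$. After toric blow-ups, the interior part avoids the nodes of $\Gamma$.

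A \emph{polarization} is a nef and big class $N$ such that either $N\cdot\Gamma>0$, or $N\cdot C>0$ for every curve $C\not\subset\Gamma$ that meets $\Gamma$. Polarizations are preserved by toric blow-ups and by contractions of $(-1)$-curves not contained in $\Gamma$.

A \emph{root} is a class $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot K=0$. For a birational morphism $\pi\colon W\to Z$ of smooth surfaces, $e_1,\dots,e_s$ denote the total transforms of the exceptional curves, so that $\Pic(W)=\Pic(Z)\oplus\bigoplus\zz e_i$. The roots in $\bigoplus\zz e_i$ are the classes $e_i-e_l$. We call them \emph{exceptional}. They contain no $D_4$. We use the following standard facts, where $Z$ is rational and $d=K_Z^2$.
\begin{enumerate}
\item[(R1)] Let $-K_Z$ be nef and big. The roots form $E_8,E_7,E_6,D_5$ for $d=1,2,3,4$, and contain no $D_4$ for $d\geq5$. In the first four cases, the roots orthogonal to a given $D_4$ form $D_4$, $3A_1$, $\emptyset$, $\emptyset$, respectively.
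\item[(R2)] Let $F$ be the fiber of a $\pp^1$-fibration on $Z$. The exceptional classes of any contraction to a Hirzebruch surface over the base give an orthogonal basis $\varepsilon_1,\dots,\varepsilon_{8-d}$ of $F^\perp/\zz F$, unique up to order and signs. The roots orthogonal to $F$ correspond to the vectors $\pm\varepsilon_i\pm\varepsilon_l$.
\item[(R3)] No $D_4$ is orthogonal to both $F$ and a section. Indeed, such roots are exceptional for the contraction of the fiber components that miss the section.
\end{enumerate}

\subsection{Boundaries of coregularity zero}\label{subsec:boundaries}
Let $X$ be a smooth Fano threefold, and put $N=-K_X$. Let $B$ be a boundary, and let $\omega$ be a $3$-form with divisor $-B$. This form has at most simple poles on every model of $X$. Hence it restricts to an invariant form on any open torus in $X\setminus B$. The log canonical places of $(X,B)$ are then the toric valuations, and so $(X,B)$ has coregularity zero. The same applies to Looijenga pairs.

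Assume that $B$ has coregularity zero, and write $B=S+B'$ with $S$ irreducible. Let $W$ be as in Definition~\ref{def:R}. The residue of $\omega$ on $W$ has no zeros, and $\Gamma$ is its polar divisor. All minimal strata of a dlt modification have the same dimension~\cite[Theorem~4.40]{Kol13}. So $\Gamma$ has a node, and $(W,\Gamma)$ is a Looijenga pair. The curve $\Gamma$ is the preimage of the locus where $B$ is neither smooth nor Du Val, and $N$ is a polarization. Toric blow-ups do not change $R(S)$, and we keep the name $(W,\Gamma)$ for them.

By the list of semi-log canonical hypersurface singularities~\cite{LR12}, each singular point of $B$ is Du Val, a double normal crossing, a pinch point, or
\[
T_{p,q,r}\colon\quad xyz+x^p+y^q+z^r=0,\qquad p\leq q\leq r\leq\infty,\quad \tfrac1p+\tfrac1q+\tfrac1r<1 .
\]
Here a term with infinite exponent is omitted. Some point $T_{p,q,r}$ occurs, because $\Gamma$ is singular. Its \emph{standard blow-up} is the weighted blow-up with weights $(1,1,1)$ if $p\geq3$, weights $(2,1,1)$ if $p=2$ and $q\geq4$, and weights $(3,2,1)$ if $(p,q)=(2,3)$. The exceptional divisor is a log canonical place, along which $B$ has order $3$, $4$, or $6$.

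\subsection{Roots and contractions}
In this subsection, $(W,\Gamma)$ is a Looijenga pair with a polarization $N$, and $K=K_W$.

\begin{lemma}\label{lem:contract}
Let $M$ be an effective divisor with no component in $\Gamma$. Assume that $h^0(M)=1$ and that $M\cdot C\geq0$ for every $(-2)$-curve $C$ disjoint from $\Gamma$. Then $M=\sum\mu_ie_i$, with all $\mu_i>0$, for some birational morphism $W\to Z$ to a smooth surface. The interior of $Z$ is $W\setminus(\Gamma\cup M)$.
\end{lemma}

\begin{proof}
Assume $M\neq0$. No member of $|M|$ contains $\Gamma$, so $h^0(M+K)=0$. Both $h^2(M)$ and $h^2(M+K)$ vanish, hence
\[
2+M^2=\chi(M)+\chi(M+K)\leq1 .
\]
So $M\cdot C<0$ for some component $C$ of $M$. Then $C^2<0$ and $K\cdot C=-\Gamma\cdot C\leq0$. By the last assumption, $C$ is a $(-1)$-curve. Contracting it, we get $M=\pi^*M'+\mu C$ with $\mu>0$. The divisor $M'$ satisfies the same assumptions, and we conclude by induction.
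\end{proof}

\begin{lemma}\label{lem:reflect}
Let $\pi\colon W\to Z$ be a birational morphism to a smooth surface. If $N\cdot\Gamma=0$, assume that $\pi$ contracts no $(-1)$-curve contained in $\Gamma$. Let
\[
M=aF+\sum\mu_ie_i,\qquad a\geq0,\quad\mu_i>0,
\]
where, if $a>0$, $F$ is the fiber of a $\pp^1$-fibration on $Z$. Then a root $\alpha$ orthogonal to $N$ and $M$ is either exceptional or lies in $\Pic(Z)$. Moreover, $\alpha\cdot aF=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in $\alpha$. It fixes $K$, $N$, and $M$. Each $e_i$ contains a $(-1)$-curve, so $N\cdot(K-e_i)<0$. Therefore $h^2(\sigma e_i)=0$, and $\sigma e_i$ is effective by Riemann--Roch. In the same way, $h^0(a\sigma F)\geq a+1=h^0(M)$. Since $M=a\sigma F+\sum\mu_i\sigma e_i$, each $\sigma e_i$ is supported in the base locus of $|M|$, which is the exceptional locus of $\pi$.

Thus $\sigma$ preserves $\bigoplus\zz e_i$. A reflection preserves a subspace only if its root lies in that subspace or is orthogonal to it. This proves the first claim. Finally, $\sigma$ fixes $aF$, which is the projection of $M$ to $\Pic(Z)$.
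\end{proof}

The two kinds of roots in Lemma~\ref{lem:reflect} are orthogonal to each other. Hence \emph{every $D_4$ orthogonal to $N$ and $M$ lies in $\Pic(Z)$}.

\begin{lemma}\label{lem:adjoint}
Assume that $N\cdot\Gamma>0$ or that $\Gamma$ contains no $(-1)$-curve. Let $H\in\Pic(W)$ be nef and big, and suppose that some $D_4$ is orthogonal to $H$ and $N$. Then there are a birational morphism $\pi\colon W\to Z$ and integers $\lambda\geq1$ and $a\geq0$ with
\begin{equation}\label{eq:adjoint}
H+\lambda K=aF+\sum\mu_ie_i,\qquad \mu_i=\lambda-H\cdot e_i\geq1,\qquad K_Z^2\leq4 .
\end{equation}
If $a=0$, then $-K_Z$ is nef and big. If $a>0$, then $F$ is the fiber of a $\pp^1$-fibration on $Z$. The number $\lambda$ is the largest one for which $H+\lambda K$ is pseudo-effective. In particular, $H$ has arithmetic genus at least one.
\end{lemma}

\begin{proof}
Run the $K$-MMP with scaling of $H$ up to the pseudo-effective threshold $\lambda$. This gives the equality in~\eqref{eq:adjoint} with rational $\lambda>0$, $a\geq0$, and $\mu_i>0$, and with $Z$ as described. By Lemma~\ref{lem:reflect}, applied to a multiple of $H+\lambda K$, the $D_4$ lies in $\Pic(Z)$. So $K_Z^2\leq4$ by (R1) and (R2).

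Then $Z$ contains a $(-1)$-curve, which we take in a fiber if $a>0$. Its degree with respect to $\pi_*H$ is $\lambda$. So $\lambda$ is an integer, and so are $a$ and the $\mu_i$. Finally, $H+K$ is pseudo-effective, whence $H\cdot(H+K)\geq0$.
\end{proof}

Let $\gamma$ be a smooth component of $\Gamma$, let $o\in\gamma$ be a node of $\Gamma$, and fix a rational function $z$ of order one along $\gamma$. The \emph{flag valuation} of $(\gamma,o)$ is
\[
w(\psi)=\bigl(k,\ \ord_o(\psi/z^k)|_\gamma\bigr),\qquad k=\ord_\gamma\psi,
\]
with values in $\zz^2$, ordered lexicographically.

\begin{lemma}\label{lem:novanishing}
Suppose that some $D_4$ is orthogonal to $N$ and to the components of $\Gamma$. Then no nonzero regular function on $W\setminus\Gamma$ vanishes along a log canonical place.
\end{lemma}

\begin{proof}
Suppose that $\psi$ vanishes along $\gamma$. We may assume that $\gamma$ is a smooth component of $\Gamma$, and we choose a node $o\in\gamma$. Consider the regular functions on $W\setminus\Gamma$ whose order along each component of $\Gamma$ is at least that of $\psi$. They form a finite-dimensional space. Replace $\psi$ by a nonzero element of it that maximizes $w$.

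After toric blow-ups, the interior part $M$ of $\operatorname{div}\psi$ avoids the nodes. If $\phi\in H^0(M)$ were not constant, then $\psi\cdot(\phi-\phi(o))$ would contradict the maximality. So $h^0(M)=1$. Moreover, $M$ is linearly equivalent to a divisor supported on $\Gamma$. By Lemmas~\ref{lem:contract} and~\ref{lem:reflect}, we can contract $M$ and keep the $D_4$.

Now $\psi$ is a non-constant unit on the interior. After toric blow-ups it defines a fibration, two fibers of which are contained in $\Gamma$. Being a cycle, $\Gamma$ has at least two horizontal components. So a general fiber $F$ satisfies $-K\cdot F\geq2$. Hence $F\cong\pp^1$ and these components are sections. This contradicts (R3).
\end{proof}

\section{The root system of a cluster type boundary}

In this section, we prove Theorem~\ref{thm:necessary}. We begin with the corresponding statement for surfaces.

\begin{lemma}\label{lem:torus-typeA}
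Let $(W,\Gamma)$ be a Looijenga pair with a polarization $N$. Let $E$ be an effective nef divisor with $W\setminus(\Gamma\cup E)\cong\G^2$. Then no $D_4$ is orthogonal to $N$, $E$, and the components of $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that the interior part $M$ of $E$ avoids the nodes. An element of $H^0(M)$ is then a Laurent polynomial with no pole along any toric valuation, so it is constant. By Lemma~\ref{lem:contract}, we can contract $M$, and the resulting surface $Z$ has interior $\G^2$. Hence the boundary components of $Z$ generate $\Pic(Z)$. By Lemma~\ref{lem:reflect}, a $D_4$ as in the statement would lie in $\Pic(Z)$ and be orthogonal to these generators. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $S$ be a component of $B$. Since $\ord_S$ is a toric valuation, the torus has coordinates $x_1,x_2,x_3$ on which it has weights $(0,0,1)$. Let $E$ be the smallest effective divisor on $X$ that bounds the poles of $x_1^{\pm1}$, $x_2^{\pm1}$, and $x_3$. Then $|E|$ has no fixed component. A smooth threefold has no small $K$-negative extremal contraction~\cite{Mori82}. As $X$ is Fano, $E$ is therefore nef, and hence semiample.

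It follows that $X\setminus E$ is proper over the spectrum of its ring of regular functions. This ring is $\cc[x_1^{\pm1},x_2^{\pm1},x_3]$, because $X\setminus E$ contains the torus and the generic point of $S$. Restricting to $S$, we obtain a proper birational morphism $W\setminus E\to\G^2$. It pulls back the invariant form to the residue of $\omega$, which has no zeros. So it is an isomorphism, and $R(S)$ contains no $D_4$ by Lemma~\ref{lem:torus-typeA}.

For the last claim, note that the exceptional curves over a Du Val point of $B$ belong to $R(B)$.
\end{proof}

\section{Algebraic tori from pencils}\label{sec:pencils}

In this section, we construct tori in $X\setminus B$, with no assumption on the degree of $X$. We put $\kk=\cc(t)$.

\subsection{Split tori in the generic fiber}

\begin{lemma}\label{lem:split}
Let $(W,\Gamma)$ be a Looijenga pair over $\kk$ such that the Galois group fixes every log canonical place of $(W,\Gamma)_{\bar\kk}$. Assume that no $D_4$ in $\Pic(W_{\bar\kk})$ is orthogonal to all Galois invariant classes. Then $W\setminus\Gamma$ contains an open split torus.
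\end{lemma}

\begin{proof}
Every node is a $\kk$-point. Blowing up a node, or contracting a Galois orbit of disjoint $(-1)$-curves, preserves the assumptions and can only shrink the interior. So we may assume that $W$ is minimal over $\kk$. By~\cite{Isk79}, it is a del Pezzo surface of Picard rank one, or a conic bundle of Picard rank two with $K_W^2\notin\{5,6,7\}$. By (R1) and (R2), we have $K_W^2\geq5$. Hence the Galois group acts trivially on $\Pic(W_{\bar\kk})$, unless $W$ is a del Pezzo surface of rank one and degree $5$, $6$, or $8$.

In these three cases, a node lies on no $(-1)$-curve. Otherwise the one or two such curves through it would add up to an invariant curve with non-positive square. So the blow-up of the node is a del Pezzo surface. On it, the $(-1)$-curves that meet the exceptional curve are disjoint, and there are $5$, $3$, or $2$ of them. Contracting them gives a surface of degree $9$, $8$, or $9$. The degree has increased, so by repeating this step we may assume that the Galois action on $\Pic(W_{\bar\kk})$ is trivial.

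Then every negative curve on every toric blow-up is defined over $\kk$. So we can contract to a pair whose interior becomes $\G^2$ over $\bar\kk$. The divisors of the two coordinates are Galois invariant. By Hilbert's Theorem~90, constant multiples of the coordinates are defined over $\kk$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $B$ be a boundary on $X$. Suppose that $X\setminus B$ contains an open subset $\G^2\times C$, where $C\subset\pp^1$ is dense and open. Then $(X,B)$ is of cluster type.
\end{lemma}

\begin{proof}
Since $\omega$ has logarithmic poles, we have $\omega=\frac{dx}{x}\wedge\frac{dy}{y}\wedge\theta$, where $\theta$ is a form on $\pp^1$ with at most simple poles. For $c\in\pp^1$ with local parameter $\tau$, choose a prime divisor $E_c\subset X$ lying over $c$. Then
\begin{equation}\label{eq:orders}
1\geq1+\ord_{E_c}\omega=(\ord_{E_c}\tau)(1+\ord_c\theta)+\Bigl(1+\ord_{E_c}\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{d\tau}{\tau}\Bigr).
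\end{equation}
The last term is non-negative, so $\theta$ has no zeros. We may thus assume that $\theta$ is a constant multiple of $dt/t$.

Let $c\neq0,\infty$ and $\tau=t-c$. By~\eqref{eq:orders}, $E_c$ is not contained in $B$, and it is a toric valuation in $x,y,t-c$ with weights $(p_c,q_c,1)$. We may take $p_c=q_c=0$ for $c\in C$. Divide $x$ by $\prod(t-c)^{p_c}$ and $y$ by $\prod(t-c)^{q_c}$. Then every prime divisor of the torus $\G^3$ with coordinates $x,y,t$ is a divisor on $X\setminus B$.

As $X\setminus B$ is affine, the birational map $\G^3\dashrightarrow X\setminus B$ is a morphism. It pulls back $\omega$ to a nowhere vanishing form. So it is \'etale, and hence an open embedding.
\end{proof}

\subsection{The extremal pencil}

\begin{notation}\label{not:pencil}
Let $B=S+B'$ be a boundary of coregularity zero, where $S=\{f=0\}$ is irreducible. Let $D$ be a log canonical place of one of the following kinds:
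\begin{enumerate}
\item[(i)] a component of $B'$ that meets $S$, in which case we put $Y=X$;
\item[(ii)] the exceptional divisor of a weighted blow-up $Y\to X$ of a point of $S$, with pairwise coprime weights.
\end{enumerate}
Let $S_Y$ be the strict transform of $S$. By log canonicity, $S_Y$ and $D$ are smooth and transversal at the generic points of their intersection. We put
\[
\V=\{g\in H^0(X,\oo_X(S))\mid\ord_Dg>\ord_Df\}.
\]
\end{notation}

\begin{lemma}\label{lem:lift}
Let $g\in H^0(X,\oo_X(S))$. Suppose that $g|_S$ has order greater than $\ord_Df$ along every component of $S_Y\cap D$. Then $g-cf\in\V$ for some constant $c$.
\end{lemma}

\begin{proof}
In case (i), the function $(g/f)|_D$ has no poles, so it is constant. In case (ii), suppose that $\ord_Dg\leq\ord_Df$. Then the initial form of $g$ vanishes on $S_Y\cap D$. So it is divisible by the initial form of $f$, which is reduced. The two forms are therefore proportional.
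\end{proof}

We say that $g\in H^0(X,\oo_X(S))$ is \emph{rigid on $S$} if $g|_S\neq0$ and, on some toric blow-up of $W$, the interior part $M$ of the divisor of $g$ avoids the nodes and has $h^0(M)=1$. For a $(-2)$-curve $C$ disjoint from $\Gamma$, we have $M\cdot C=N\cdot C\geq0$. So $M$ can then be contracted, by Lemma~\ref{lem:contract}.

\begin{proposition}\label{prop:pencil}
Assume that $\V\neq0$. Then there is a nonzero $g\in\V$ such that the geometric generic member $S_t=\{f+tg=0\}$ of the pencil has the following properties.
\begin{enumerate}
\item The divisor $S_t+B'$ is a boundary of coregularity zero, and $g$ is rigid on $S_t$.
\item If $R(S_t)$ is of type $A$, then $(X,B)$ is of cluster type.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be a component of $S_Y\cap D$. It is a log canonical place of $(W,\Gamma)$, so the iterated residue of $\omega$ on its normalization has a pole $o$. Let $w$ be the flag valuation of $(\gamma,o)$, defined with a local equation $z$ of $D$. Restriction to $S$ is injective on $\V$. Choose a nonzero $g\in\V$ that maximizes $w(g|_S)$.

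The surface $S_t$ is integral and $S_t+B'$ is a boundary, because these conditions are open. The associated form is $\omega f/(f+tg)$. It has the same residue along $D$ as $\omega$, and hence the same iterated residue on $\gamma$. So $S_t+B'$ has coregularity zero, and $(\gamma,o)$ is a flag for its Looijenga pair $(W_t,\Gamma_t)$ as well.

We claim that $w(g'|_{S_t})=w(g'|_S)$ for every nonzero $g'\in\V\otimes\bar\kk$. View all sections as sections of $\oo_Y(S_Y)$. In the local ring of $Y$ at $\gamma$ we can write
\[
g=uzf+hz^m,\qquad g'=u'zf+h'z^k,
\]
where $h,h'$ are units and $1\leq k\leq m$. On $S_t$ we have $(1+tuz)f=-thz^m$. So $g'\equiv h'z^k$ modulo $z^{k+1}$ on $S_t$, which proves the claim.

Pass to a toric blow-up of $W_t$ on which the interior part $M$ of the divisor of $g$ avoids the nodes. If $h^0(M)>1$, there is a nonzero $\phi\in H^0(M)$ with $\phi(o)=0$. By Bertini's theorem, $g$ vanishes on the singular locus of $S_t$. Since $\phi$ has no pole along $\Gamma_t$, the section $g\phi$ vanishes on the conductor, and so it descends to $S_t$. It lifts to $X$ because $H^1(\oo_X)=0$. By Lemma~\ref{lem:lift}, applied to $S_t$, we can choose the lift in $\V\otimes\bar\kk$. But $w(g\phi)>w(g)$ on $S_t$, which contradicts the claim and the choice of $g$. This proves (1).

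Now contract $M$. We obtain a Looijenga pair over $\kk$ whose interior is $S_t\setminus(B'\cup\{g=0\})$. This is the generic fiber of the function $t=-f/g$ on $X\setminus(B\cup\{g=0\})$. The Galois group fixes $\gamma$ and $o$. So it fixes the boundary cycle together with an orientation, and hence every log canonical place. A $D_4$ orthogonal to all invariant classes would pull back to a $D_4$ in $R(S_t)$. Thus (2) follows from Lemmas~\ref{lem:split} and~\ref{lem:spread}.
\end{proof}

\section{Boundaries that are not of type $A$}\label{sec:D4}

In this section, $B=S+B'$ is a boundary of coregularity zero, $S=\{f=0\}$ is irreducible, and $R(S)$ contains a $D_4$, which we denote by $\Delta$. We assume that one of the following holds.
\begin{enumerate}
\item[(I)] $B$ is irreducible and normal, and $N^3>50$.
\item[(II)] $B$ is irreducible and non-normal, and $N^3>50$.
\item[(III)] $B$ is reducible, $S$ has only Du Val singularities, $N^2\cdot S\geq26$, $S^3>0$, and $K_S^2\geq0$.
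\end{enumerate}
As $N^3$ is even, $N^3\geq52$ in the first two cases. Our goal is the following statement.

\begin{proposition}\label{prop:constant}
Let $g$ be rigid on $S$. Let $S'$ be an irreducible member of the pencil spanned by $f$ and $g$ such that $S'+B'$ is a boundary of coregularity zero. Then $R(S')\cong R(S)$.
\end{proposition}

\subsection{A partial resolution}\label{subsec:model}
We construct a crepant model $(Y,S_Y+D)\to(X,B)$, with $D=\sum D_i$ reduced, that has the following properties. The variety $Y$ is smooth along $S_Y$, the surface $S_Y$ has Du Val singularities, and $S_Y\cap D$ is a nodal curve. At each node, either $S_Y$ is smooth and $D$ is singular, or there are analytic coordinates with
\begin{equation}\label{eq:typek}
S_Y=\{xy=z^{k+1}\},\qquad D=\{z=0\},\qquad k\geq0 .
\end{equation}
In the second case we speak of a node \emph{of type $k$}. By the Morse lemma, a node has this form whenever $D$ is smooth there and $S_Y$ is normal. We write the pull-back of $B$ as $S_Y+\sum\nu_iD_i$, and we fix a bound $\nu$ for the $\nu_i$.

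\emph{Case} (I). Since $\Gamma$ is connected, $B$ has a single cusp. Let $Y$ be its standard blow-up. Then $S_Y$ misses the singular points of $Y$. With $n=-K_{S_Y}^2=\nu D^3$, we have
\[
(\nu,n)=(6,1),\quad(4,2),\quad\text{or}\quad(3,3).
\]

\emph{Case} (II). First blow up the triple points of $B$. Let $\tau$ be their number, and let $P$ be the exceptional divisor. Each component of $P$ meets the strict transform of $B$ in a nodal plane cubic. The double curve $\Sigma$ of the strict transform is nodal. It meets $P$ transversally in $b$ points, which are nodes of these cubics. Since $\Gamma$ is connected, $\Sigma\cup P$ is connected and $B$ has no isolated cusp.

Let $Y$ be the blow-up of $\Sigma$, with exceptional divisor $E$. Then $D=P+E$ and $B$ pulls back to $S_Y+3P+2E$. We take $\nu=3$. Over $\Sigma\cap P$ and over the points $T_{2,\infty,\infty}$, the divisor $S_Y+D$ has normal crossings along $S_Y$. At a point $T_{2,q,\infty}$, the substitution $x=uy$ gives $u(u+z)+y^{q-2}=0$, which is a node of type $q-3$. Over the other points of $\Sigma$, both $S_Y$ and $S_Y\cap D$ are smooth.

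\emph{Case} (III). Take $Y=X$, $D=B'$, and $\nu=1$. As $B$ has multiplicity at most three, $S$ and $D$ are never both singular at the same point.

From now on, $W$ is the minimal resolution of $S_Y$, and $\Gamma=D|_W$. Over a node of type $k$ there is a chain of $k$ components of $\Gamma$. They are roots orthogonal to $N$ and $\Delta$. We have $N\cdot\Gamma>0$ except in case (I). There $K_{S_Y}$ is ample over $B$, so $\Gamma$ contains no $(-1)$-curve. Hence Lemma~\ref{lem:adjoint} applies with $H=N$. We use its notation, and put
\[
d=K_Z^2=K_W^2+s,\qquad j=4-d\geq0,\qquad \delta=N\cdot\Gamma,\qquad m=\lambda-\nu .
\]
With all intersection numbers taken on $W$, equation~\eqref{eq:adjoint} gives
\begin{align}
N^2&=d\lambda^2+4a\lambda-\textstyle\sum(N\cdot e_i)^2,\label{eq:1}\\
N^2&=2\lambda\delta-\lambda^2K_W^2-\textstyle\sum\mu_i^2,\label{eq:2}\\
2a+\textstyle\sum\mu_i&=\delta-\lambda K_W^2.\label{eq:3}
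\end{align}

\begin{lemma}\label{lem:lambda3}
In case \textup{(II)}, we have $\lambda\geq3$. If $\lambda=3$, then $d\geq2$.
\end{lemma}

\begin{proof}
On $Y$ we have $P^3=\tau$, $P^2E=0$, $PE^2=-b$, $NE^2=-N\cdot\Sigma$, and $E^3=-N\cdot\Sigma+2b+2\chi(\oo_\Sigma)$. Since $S_Y\sim N-3P-2E$, we get
\[
\delta=2N\cdot\Sigma,\qquad K_W^2=D^2\cdot S_Y=N\cdot\Sigma-3\tau+3b-4\chi(\oo_\Sigma).
\]
As $\Sigma\cup P$ is connected, $\chi(\oo_\Sigma)\leq b-\tau+1$. Hence $\delta\leq2\kappa+8$, where $\kappa=K_W^2+b-\tau$.

A line in $P$ through two points of $\Sigma$ is a component of the corresponding cubic. There are at least $b-\tau$ such lines. On $W$ they are $(-1)$-curves of $N$-degree zero. So they occur among the $e_i$, with $\mu_i=\lambda$. Thus $\kappa\leq d\leq4$, and~\eqref{eq:2} gives
\[
52\leq2\lambda\delta-\lambda^2\kappa\leq16\lambda+\kappa\lambda(4-\lambda).
\]
This fails for $\lambda\leq2$. For $\lambda=3$ it gives $\kappa\geq2$.
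\end{proof}

\subsection{Orders of vanishing}
Suppose that $a>0$. The roots of $\Delta$ are orthogonal to $F$, so by (R3) no component of $\Gamma$ is a section. Hence $\Gamma$ has a single horizontal component $\Gamma_h$, and $\Gamma_h\cdot F=2$. Since $\Gamma$ is a cycle, all of its nodes and all of its other components lie in one fiber $F_0$. For any $a\geq0$ we put
\[
\Theta=\sum(\lambda-\nu_i)D_i|_W+aF_0+\sum\mu_ie_i .
\]
By~\eqref{eq:adjoint}, we have $\Theta\sim S_Y|_W$.

\begin{lemma}\label{lem:orders}
We have $\Theta\geq\Gamma$. At a node of type $0$, the multiplicity of $\Theta$ is at least $3$. Over a node of type $k\geq1$, some curve of the chain has coefficient at least $k+2$ in $\Theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reflect}, a chain $C_1,\dots,C_k$ either lies in $\Pic(Z)$ or consists of exceptional roots. In the second case, after renumbering, $e_i=C_i+e_{i+1}$ as divisors, and $\mu_1=\dots=\mu_{k+1}$. So
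\begin{equation}\label{eq:exc}
C_k\text{ has coefficient at least }k\mu_1\text{ in }\textstyle\sum\mu_ie_i .
\end{equation}

\emph{Step 1: the case $a=0$.} By (R1), a chain in $\Pic(Z)$ has length at most $3,1,0,0$ for $d=1,2,3,4$. In view of~\eqref{eq:exc} and $\Theta\geq m\Gamma+\sum\mu_ie_i$, it is enough to prove that
\begin{equation}\label{eq:dp}
m\geq5,\ 3,\ 2,\ 2\qquad\text{for}\qquad d=1,\ 2,\ 3,\ 4 .
\end{equation}

In case (I), we have $\delta=0$, $s=d+n$, and $\sum\mu_i=n\lambda$. By~\eqref{eq:2} and the Cauchy--Schwarz inequality, $N^2\leq\lambda^2dn/(d+n)$. If~\eqref{eq:dp} fails, then $N^2$ is at most the corresponding entry of the following table.
\[
\begin{array}{c|cccc}
(\nu,n)&d=1&d=2&d=3&d=4\\ \hline
(6,1)&50&128/3&147/4&196/5\\
(4,2)&128/3&36&30&100/3\\
(3,3)&147/4&30&24&192/7
\end{array}
\]
This contradicts $N^2>50$. In case (III), equation~\eqref{eq:1} gives $d\lambda^2\geq26$. So $\lambda\geq6,4,3,3$, and~\eqref{eq:dp} holds.

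In case (II), we have $d\lambda^2\geq52$, so $\lambda\geq8,6,5,4$. Thus~\eqref{eq:dp} holds unless $d=\lambda=4$, which we now assume. Then $\Theta=(P+2E)|_W+\sum\mu_ie_i$, and only the nodes of type $k$ on $P$ remain to be checked. By (R1), every root orthogonal to $N$ and $\Delta$ has the form $e_i-e_l$. By~\eqref{eq:1}, $\sum(N\cdot e_i)^2\leq12$. So for such a root $N\cdot e_i=N\cdot e_l\leq2$, and $\mu_i\geq2$.

If $k\geq1$, then~\eqref{eq:exc} gives a coefficient at least $1+2k\geq k+2$. If $k=0$, consider the line in $P$ that joins the node to a point of $\Sigma$. It is a component of the cubic, and on $W$ it is a $(-2)$-curve orthogonal to $N$ and $\Delta$. So it is a component of $\sum\mu_ie_i$, and $\Theta$ has multiplicity at least $3$ at the node.

\emph{Step 2: estimates for $a>0$.} We show that
\begin{equation}\label{eq:conic}
m\geq0,\qquad m+a\geq\max(2,j+1),\qquad \Gamma_h\subset\operatorname{Supp}\Theta .
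\end{equation}
If $m\geq1$, only $m+a>j$ needs proof. If instead $m+a\leq j$, then $a\leq j+\nu-\lambda$, and~\eqref{eq:1} gives
\begin{equation}\label{eq:bad}
\lambda\leq j+\nu-1,\qquad N^2\leq\lambda\bigl(4\nu-j(\lambda-4)\bigr).
\end{equation}

In case (III), we have $(N+K_W)^2=S^3>0$ and $(N+\lambda K_W)^2\leq0$. So $\lambda\geq2$ and $m\geq1$. Also $j\leq4$, as $K_W^2\geq0$. Then~\eqref{eq:bad} would give $N^2\leq24$, a contradiction.

In case (I), equation~\eqref{eq:2} gives $n\lambda^2\geq52$. So $\lambda\geq8,6,5$ for $n=1,2,3$, and $m\geq1$. Suppose that $m+a\leq j=4+n-s$. Then $\lambda\leq\nu+n+3$, and~\eqref{eq:3} gives
\[
\textstyle\sum(\mu_i-2)=n\lambda-2a-2s\geq(n+2)\lambda-2(\nu+n+4).
\]
Using $\mu_i^2\geq8(\mu_i-2)$ in~\eqref{eq:2}, we obtain
\[
N^2\leq
\begin{cases}
\lambda^2-24\lambda+176,& n=1,\quad 8\leq\lambda\leq10,\\
2\lambda^2-32\lambda+160,& n=2,\quad 6\leq\lambda\leq9,\\
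3\lambda^2-40\lambda+160,& n=3,\quad 5\leq\lambda\leq9 .
\end{cases}
\]
These convex functions are at most $48$ at the endpoints, a contradiction.

In case (II) with $\lambda\geq4$, we have $m\geq1$. Here~\eqref{eq:bad} would give
\[
N^2\leq\lambda\bigl(12-(\lambda-2)(\lambda-4)\bigr)\leq48 .
\]
By Lemma~\ref{lem:lambda3}, it remains to treat $\lambda=3$, where $m=0$ and $d\in\{2,3,4\}$. By~\eqref{eq:1}, $9d+12a\geq52$. So $a\geq3,3,2$, respectively, and $a\geq\max(2,j+1)$. Suppose that $\Gamma_h\subset P$. Then $K_W\cdot\Gamma_h=\deg\Gamma_h-E\cdot\Gamma_h$. At least one node of the cubic lies on $\Sigma$. A conic component passes through every node, and an irreducible cubic passes through its node twice. So $K_W\cdot\Gamma_h\leq1$, and
\[
4\leq2a\leq(N+3K_W)\cdot\Gamma_h\leq3,
\]
which is absurd. Hence $\Gamma_h\subset E$, and $\Theta$ contains it. This proves~\eqref{eq:conic}.

\emph{Step 3: conclusion for $a>0$.} Each vertical component of $\Gamma$ has coefficient at least $m+a\geq2$ in $\Theta-\sum\mu_ie_i$. So $\Theta\geq\Gamma$. At a node of type $0$, either one branch is vertical, or both branches of $\Gamma_h$ and the fiber $F_0$ pass through it. In both cases the multiplicity of $\Theta$ is at least $3$. The chains are vertical by Lemma~\ref{lem:reflect}, and~\eqref{eq:exc} settles the exceptional ones.

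Consider a chain in $\Pic(Z)$. In the notation of (R2), the roots of $\Delta$ involve four of the vectors $\varepsilon_i$, and the chain involves only the remaining $j$. If it involves $k+1$ of them, then $m+a\geq j+1\geq k+2$. The only other possibility is that $k=3$, the chain involves three vectors, and $C_1$ and $C_3$ involve the same two.

In this last case, $C_2$ has multiplicity at least two in $F_0$. Otherwise we could contract all other components of $F_0$. The curves $C_1$ and $C_3$ would then lie over distinct points, and would involve disjoint sets of vectors. So $C_2$ has coefficient at least $m+2a\geq j+2\geq5=k+2$.
\end{proof}

\subsection{Constancy of the root system}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
Let $f_Y$ be the section of $\oo_Y(S_Y)$ that defines $S_Y$, and put $g_Y=(g/f)f_Y$. Contract the interior part $M$ of the divisor of $g$ on a toric blow-up of $W$. By Lemma~\ref{lem:reflect}, the system $\Delta$ survives. The quotient of a section defining $\Theta$ by $g_Y|_W$ is regular on the new interior. By Lemma~\ref{lem:novanishing},
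\begin{equation}\label{eq:compare}
\ord(g_Y|_W)\geq\ord\Theta\quad\text{along every log canonical place of }(W,\Gamma).
\end{equation}

In particular, $g_Y|_W$ vanishes on $\Gamma$. It follows that $g_Y$ is regular on $Y$. Along the divisors over points, this is Lemma~\ref{lem:lift}. Along $E$, it holds because $g$ vanishes to order at least three on both branches of $B$ at a general point of $\Sigma$. Thus $g_Y/f_Y$ has no poles on any $D_i$ that meets $S_Y$, and so it is constant there. These constants agree, since $\Gamma$ is connected. Subtracting a multiple of $f$ from $g$, we may assume that $g_Y$ vanishes on these $D_i$. Then $\{g=0\}+B'$ is not a boundary, so $S'=\{f+c'g=0\}$ for some $c'\in\cc$.

The surfaces $S_c=\{f_Y+cg_Y=0\}$ cut out the same nodal curve on these $D_i$. We claim that their singularities along this curve do not depend on $c$. At a smooth point of the curve, $S_c$ is smooth. At a singular point of $D$, the section $g_Y$ vanishes to order two, so $S_c$ is smooth as well.

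At a node of type $k$, use the coordinates~\eqref{eq:typek}. The curves of the chain are given by the weights $(i,k+1-i,1)$. For $k=0$, the multiplicity on $S_Y$ is given by the weights $(1,1,2)$. By Lemma~\ref{lem:orders} and~\eqref{eq:compare}, for one of these choices we can write
\[
g_Y=u\cdot(xy-z^{k+1})+h,\qquad\operatorname{wt}(h)>\operatorname{wt}(xy).
\]
As $z$ divides $g_Y$, we have $u(0)=0$. So $f_Y+cg_Y$ is $xy-z^{k+1}$ plus terms of higher weight. It defines an $A_k$ singularity, or a smooth point if $k=0$. This proves the claim.

The surface $S_{c'}$ is the strict transform of $S'$. It has Du Val singularities away from $D$ too, because the anticanonical cycle of $S'$ is connected. So $0$ and $c'$ lie in a Zariski open subset of $\cc$ over which the $S_c$ form a flat family of surfaces with Du Val singularities. Locally on the base and after a finite cover, such a family has a simultaneous minimal resolution~\cite[Theorem~4.28]{KM98}. By the claim, the components of $\Gamma$ deform in this resolution, and so do the classes from $\Pic(X)$. Parallel transport then identifies $R(S)$ with $R(S')$.
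\end{proof}

\section{Cluster type condition in degree greater than $50$}

In this section, we prove Theorem~\ref{thm:main}. The previous two sections combine as follows.

\begin{lemma}\label{lem:reduce}
In Notation~\ref{not:pencil}, assume that $\V\neq0$ and that $R(S)$ is of type $A$. Assume also the following condition:
\begin{enumerate}
\item[$(*)$] if $S_1\in|S|$ is irreducible, $S_1+B'$ is a boundary of coregularity zero, and $R(S_1)$ contains a $D_4$, then $S_1+B'$ satisfies one of \textup{(I)}, \textup{(II)}, \textup{(III)}.
\end{enumerate}
Then $(X,B)$ is of cluster type.
\end{lemma}

\begin{proof}
Let $g$ be given by Proposition~\ref{prop:pencil}, and suppose that $(X,B)$ is not of cluster type. Then the root system of the geometric generic member of the pencil contains a $D_4$, and $g$ is rigid on this member. Both properties pass to a very general member $S_1$. By Proposition~\ref{prop:constant}, applied to $S_1$, we get $R(S)\cong R(S_1)$. This is a contradiction.
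\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Subsection~\ref{subsec:boundaries} and Theorem~\ref{thm:necessary}. Assume that $B$ has coregularity zero and that $R(B)$ is of type $A$.

\emph{Case 1: $B$ is irreducible.} Let $D$ be the exceptional divisor of a standard blow-up. The number of monomials of weight at most $\ord_DB$ is $20$, $22$, or $23$, while $h^0(N)=N^3/2+3\geq29$. So $\V\neq0$. Condition $(*)$ is clear, and Lemma~\ref{lem:reduce} applies.

From now on $B$ is reducible. Let $H$ be the pull-back of the hyperplane class of $\pp^3$, $Q$, $\pp^2$, or $\pp^1\times\pp^1\subset\pp^3$, as the case may be. We use two remarks on a surface $S_1$ as in $(*)$.
\begin{itemize}
\item If $H|_{S_1}$ is big, then a general $H$-section of $S_1$ has geometric genus at least one, by Lemma~\ref{lem:adjoint}. If its arithmetic genus is one, then $S_1$ has no double curve of positive $H$-degree.
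\item If $S_1$ is normal, then it has Du Val singularities. Indeed, a worse point cannot lie on $B'$ by log canonicity, and so it would disconnect $\Gamma$.
\end{itemize}
The classes that will occur are listed below. All of them satisfy the inequalities in (III).
\[
\begin{array}{l|c|ccc}
X&B'&N^2\cdot S&S^3&K_S^2\\ \hline
\pp^3&H&48&27&3\\
Q&H&36&16&4\\
\pp_{\pp^2}(\oo\oplus\oo(k)),\ k=0,1,2&H&42,44,50&24,26,32&2\\
\pp_{\pp^1\times\pp^1}(\oo\oplus\oo(1,1))&H&36&16&4\\
\pp_{\pp^1\times\pp^1}(\oo\oplus\oo(1,1))&(1,0)&44&28&0\\
\text{blow-up of a line in }\pp^3&H&39&20&3
\end{array}
\]

\emph{Case 2: $X$ is $\pp^3$ or $Q$.} Let $S$ be a component of largest degree, and let $D$ be another component. Then $|S-D|\neq\emptyset$, so $\V\neq0$. By the first remark, a surface $S_1$ as in $(*)$ has $B'\sim H$ and is normal. So $(*)$ holds.

\emph{Case 3: $X$ is a $\pp^1$-bundle and $B$ has two horizontal components $S_1,S_2$.} This case is also covered by a criterion in~\cite{AdSFMY26}. The Looijenga pair of $S_1$ maps birationally onto a Looijenga pair on the base, whose interior contains a torus $\G^2$. Over this torus, $S_1$ meets no other component of $B$. So there $B$ consists of two disjoint sections, and its complement is a trivial $\G$-bundle.

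\emph{Case 4: $X$ is a $\pp^1$-bundle and $B$ has one horizontal component $S$.} Then $B'$ is the preimage of a curve $C$. Let $E$ be a minimal section, so that $N\sim2E+(3+k)H$ over $\pp^2$ and $N\sim2E+3H$ over $\pp^1\times\pp^1$. Over $\pp^2$, a general $H$-section of $S$ is irreducible of arithmetic genus $2-\deg C$, so $\deg C\leq2$. Over $\pp^1\times\pp^1$, the class $S|_E=(1,1)-C$ is effective. So up to symmetry $C$ has class $(1,1)$ or $(1,0)$.

Let $D$ be a component of $B'$. Then $|S-D|\neq\emptyset$, unless $X=\pp^1\times\pp^2$ and $C$ is a smooth conic. In that case we choose $D$ differently. Take affine coordinates $x$ on $\pp^1$ and $y,z$ on $\pp^2$, centered at a node of $S\cap B'$, with $C=\{z=y^2\}$. Let $D$ be given by the weights $(1,1,2)$. Since $f\in(z-y^2)+(x,y,z)^2$, log canonicity gives $\ord_Df=2$, and $D$ is a log canonical place. As $S$ has bidegree $(2,1)$, we have $x^2z\in\V$. So $\V\neq0$ in all cases.

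It remains to check $(*)$. By the first remark, $C$ is a line if the base is $\pp^2$. So we are in one of the rows of the table, and it suffices to show that $S_1$ is normal. Write
\[
S_1=\{c_0u^2+c_1uv+c_2v^2=0\},\qquad E=\{v=0\}.
\]
If $S_1$ is double along a fiber, then $c_0,c_1,c_2$ vanish to order two at a point. For $X\neq\pp^1\times\pp^2$ this is impossible, because $c_0$ is a nonzero constant or defines a line. For $X=\pp^1\times\pp^2$, the discriminant $c_1^2-4c_0c_2$ would define four concurrent lines, distinct by the first remark. Then $S_1$ would be irrational, which is impossible.

By the first remark, any other double curve requires $C$ of class $(1,0)$. Then the $H$-sections have arithmetic genus two, and the double curve maps isomorphically to a line $\ell$. The discriminant has class $(2,4)$ and contains $2\ell$. If $\ell$ had class $(1,0)$, then $S_1$ would be birationally ruled over an elliptic curve. So $\ell$ has class $(0,1)$. It is disjoint from the line $\{c_0=0\}$, since otherwise all the $c_i$ would vanish on $\ell$.

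By the local models in Subsection~\ref{subsec:model}, the normalization of $S_1$ has Du Val singularities, and $K_W=-H$. Thus $K_W^2=4$, and $N+3K_W=2E|_W$ is effective. Apply Lemma~\ref{lem:adjoint} to $N$. We get $W=Z$ and $\lambda\geq3$, with $44=N^2=4\lambda(\lambda+a)$. This is impossible, so $S_1$ is normal.

\emph{Case 5: $X$ is the blow-up of a line $\ell\subset\pp^3$, with exceptional divisor $E$.} The image $\bar B$ of $B$ is a boundary of coregularity zero on $\pp^3$ that contains $\ell$. If $R(\bar B)$ is of type $A$, then $\pp^3\setminus\bar B\subset X\setminus B$ contains a torus by Cases 1 and 2.

Otherwise, $R(\bar S)$ contains a $D_4$ for some component $\bar S$ of $\bar B$. Let $S$ be its strict transform. Suppose that $\ell$ is a double curve of $\bar S$ or lies in another component of $\bar B$. Then the preimage of $\ell$ lies in the anticanonical cycle of $\bar S$. So the pull-back of the $D_4$ is orthogonal to $E$ and lies in $R(S)$, contrary to our assumption.

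Hence $\bar B$ has multiplicity one along $\ell$, and $\ell\subset\bar S$. So $E\not\subset B$ and $\bar B$ is reducible. By the first remark, $\bar S$ is a cubic. Thus $S\sim3H-E$ and $B'\sim H$. Taking $D=B'$, we get $\V\neq0$. A surface $S_1$ as in $(*)$ can only be double along a fiber of $E\to\ell$. Its image would then have a triple point, and would be a cone over a smooth plane cubic. This is impossible, since $S_1$ is rational. So $S_1$ is normal and $(*)$ holds.
\end{proof}

\section{Examples}

In this section, we illustrate the criterion on $\pp^3$ and $Q$, and we prove Proposition~\ref{prop:counter}.

\begin{example}\label{ex:cusps}
Let $B$ be a normal boundary on $\pp^3$ or $Q$ with a cusp $T_{2,3,r}$. Then $K_W^2=-1$, and $\Gamma$ contains a chain of $r-7$ curves of self-intersection $-2$. Suppose that $R(B)$ contains a $D_4$, and apply Lemma~\ref{lem:adjoint} to the hyperplane class $H$. We get
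\[
H^2=\lambda^2-\textstyle\sum\mu_i^2,\qquad\lambda=2a+\sum\mu_i,\qquad1\leq\mu_i\leq\lambda-1 .
\]
These relations force $H^2\geq2\lambda-2$, and leave the following solutions.
\[
\begin{array}{c|c|c|c}
X&(\lambda;\mu_i)&\text{roots orthogonal to }H&\text{bound on }r\\ \hline
\pp^3&(3;2,1)&E_8&r\leq10\\
\pp^3&(2;\emptyset)&D_9&r\leq11\\
Q&(4;3,1)&E_8&r\leq10\\
Q&(3;1,1,1)&E_7+A_2&r\leq9
\end{array}
\]
The last column expresses that the chain is orthogonal to a $D_4$. The first two rows are the ranges in which the families (A.3) and (A.4) fail to be of cluster type in~\cite[Theorem~1.6]{MO26}. By the last two rows, every normal boundary on $Q$ with a cusp $T_{2,3,r}$, where $r\geq11$, is of cluster type.
\end{example}

\begin{example}\label{ex:triple}
Let $\bar S\subset\pp^3$ be a smooth cubic surface, and let $\Pi$ be a plane that cuts it in an irreducible nodal cubic. Let $C\subset\Pi$ be a general conic. Blowing up $C$ and contracting $\Pi$ gives the quadric $Q$. The image $B$ of $\bar S$ is a boundary of coregularity zero with a triple point. Its resolution is the blow-up of $\bar S$ at the six points of $C\cap\bar S$, so $R(B)$ contains the system $E_6$ of $\bar S$. Hence $(Q,B)$ is not of cluster type. On $\pp^3$, by contrast, every boundary of coregularity zero with a triple point is of cluster type~\cite{AdSFM24}.
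\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $q_1,q_2$ be general quadratic forms in $u,v$, and put
\[
X=\{xy+uz+vw+q_1=zw-x^2-y^2+q_2=0\}\subset\pp^5,\qquad B=\{uv=0\}.
\]
The curve $\Gamma=\{u=v=0\}$ consists of two conics that meet at two points. The threefold $X$ is smooth along $\Gamma$ by the Jacobian criterion, and elsewhere by Bertini's theorem. Each component of $B$ is a quartic del Pezzo surface with a single $A_1$ point, and these are the two nodes of $\Gamma$. At each of them, $B$ has type $T_{3,\infty,\infty}$. So $B$ is a boundary of coregularity zero. The root system of each component is orthogonal to a root of $D_5$, so it lies in $A_1+A_3$.

Suppose that $X\setminus B$ contains an open torus. Its complement in $X$ is the support of an ample divisor $E$. The unit $u/v$ is a constant multiple of a character of the torus, and its general level set is irreducible. So a general member $S$ of the pencil spanned by $u$ and $v$ satisfies $S\setminus E\cong\G^2$. But $S$ is a smooth quartic del Pezzo surface. By (R2), the roots orthogonal to the two conics form a $D_4$. It is orthogonal to $E|_S$, whose class is a multiple of $\Gamma$. This contradicts Lemma~\ref{lem:torus-typeA}.
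\end{proof}

\end{document}
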